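\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inte}{\operatorname{int}}

\title{\bf Persistence of Heterodimensional Cycles\\ via Three Interval Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} A heterodimensional cycle of coindex 1 joins two hyperbolic periodic orbits whose unstable dimensions differ by one. Li and Turaev proved that a generic two-parameter unfolding of such a cycle contains open regions of $C^1$-robust heterodimensional dynamics. Consequently, such dynamics can be created by a $C^r$-small perturbation for every $r=1,\dots,\infty,\omega$. We give a short proof, for diffeomorphisms and flows, which treats real and non-real central multipliers together and uses no secondary cycles. After a rescaling, the first-return maps converge to an explicit family of interval maps, and three members of this family produce the robust dynamics. The proof also shows that one parameter suffices when a suitable modulus of the cycle is irrational.

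\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the theorem of Li and Turaev \cite{LT} on the $C^r$-persistence of heterodimensional cycles. A \emph{system} is a diffeomorphism of a manifold of dimension $d\geq3$, or a flow on a manifold of dimension $d+1$. A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set. Its \emph{index} is the dimension of the unstable manifolds of its orbits, and it is \emph{non-trivial} if it is not a single orbit.

\begin{defi}[Heterodimensional cycles]
Let $L_1,L_2$ be hyperbolic periodic orbits with $\operatorname{ind}L_2=\operatorname{ind}L_1+1$. A \emph{heterodimensional cycle of coindex 1} is the union $\Gamma$ of $L_1$, $L_2$, an orbit $\Gamma^0\subset W^u(L_1)\cap W^s(L_2)$ and an orbit $\Gamma^1\subset W^u(L_2)\cap W^s(L_1)$.
\end{defi}

\begin{defi}[Robust heterodimensional dynamics]
A system has \emph{$C^1$-robust heterodimensional dynamics} if it has basic sets $\Lambda_1,\Lambda_2$ of different indices, at least one of them non-trivial, such that
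\[
W^u(\Lambda_1)\cap W^s(\Lambda_2)\neq\emptyset,\qquad W^u(\Lambda_2)\cap W^s(\Lambda_1)\neq\emptyset,
\]
and the same holds for the continuations of these sets in every $C^1$-close system.
\end{defi}

The connection $\Gamma^0$ can always be broken by a small perturbation. Nevertheless, robust connections between sets of different indices exist, as has been known since the example of Abraham and Smale \cite{AS}. Bonatti and D\'iaz introduced blenders \cite{BD96} and used them to obtain such connections from any coindex-1 cycle by a $C^1$-small perturbation \cite{BD08}. The result in higher regularity is the following.

\begin{thma}[Li--Turaev]\label{thm:A}
Let $r=1,\dots,\infty,\omega$. Every $C^r$ system with a heterodimensional cycle of coindex 1 is a $C^r$-limit of systems with $C^1$-robust heterodimensional dynamics.
\end{thma}

It follows by general position from the main theorem of \cite{LT}, in which the perturbation has to be found inside a given family. Non-degenerate cycles and proper unfoldings are defined in Section~\ref{sec:setting}.

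\begin{thma}[Li--Turaev]\label{thm:B}
Let $f_\eps$ be a proper unfolding, of class $C^r$ with $r=2,\dots,\infty,\omega$, of a non-degenerate heterodimensional cycle of coindex 1. Then every neighborhood of $\eps=0$ contains a non-empty open set of parameters for which $f_\eps$ has $C^1$-robust heterodimensional dynamics.
\end{thma}

We deduce both theorems from a stronger statement about one-parameter families, Theorem~\ref{thm:main}. Apart from textbook facts on hyperbolic sets, its proof quotes only the standard estimate for the iterates of a map near a hyperbolic fixed point (Lemma~\ref{lem:local}). That estimate is also the starting point of \cite{LT}.

\subsection{The mechanism}

Near $\Gamma^1$ there is a curve of heteroclinic points, with a parameter $t$. Consider an orbit that starts near the point $t$, goes once around the cycle, and comes back near the point $\bar t$. In a suitable limit,
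\[
\beta+\re\big(\lambda^kx(t)\big)=\re\big(\gamma^{-m}u(\bar t)\big).
\]
Here $\lambda,\gamma$ are the central multipliers, $x,u$ are the central coordinates along the curve, and $\beta$ is the rescaled splitting of $\Gamma^0$. The integers $k,m$ record the times spent near $L_1$ and $L_2$.

Among the interval maps $t\mapsto\bar t$ so defined, we find a contraction $A$ and an expansion $B$ whose fixed points pass through each other as $\beta$ varies. Close to the collision, take the distance between the fixed points as the unit of length. Then $A$ and $B$ are almost affine, and a suitable composition $A^p\circ B^q$ is almost the unit translation. Hence the maps $A\circ(A^p\circ B^q)^n$ are close to $X\mapsto a(X+n)$, where $0<|a|<1$. Their images cover an interval, and this gives a blender. A second expansion $\tilde B$ generates with $B$ a horseshoe of the other index. The intermediate value theorem then places one of its stable manifolds over the covered interval.

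\subsection{Relation to earlier work}

We take from \cite{LT} the setting, the use of return maps in cross-form, and the insight that irrationality of the moduli is what produces blenders. The proof in \cite{LT} starts from blenders that exist near the \emph{unperturbed} cycle, and so it depends on the kind of cycle. For real multipliers these blenders are found near cycles of ``type I''. A cycle of ``type II'' is first bifurcated into a tied pair of cycles involving a new saddle. The modulus of the new cycles is then made irrational, and one more cycle is created and unfolded. The $C^2$ case needs an additional argument, and the saddle-focus and double-focus cases each have their own return map computation. Here these steps are replaced by one rescaling lemma and one statement about interval maps. We do not reprove the other results of \cite{LT}, such as those on stabilization or on blenders near the unperturbed cycle.

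The reduction of a cycle to interval maps goes back to D\'iaz \cite{Di}. Balancing contraction against expansion to get a nearly neutral map, and from it a blender, is an idea of Bonatti and D\'iaz \cite{BD08}. The closest precedent for our pair $A,B$ is due to Berger, Crovisier and Pujals \cite{BCP}. For surface endomorphisms, they perturb a cycle until the saddle lies on the strong-unstable manifold of the source, and then renormalize to a nearly affine blender. The covering argument in Section~\ref{sec:robust} is the usual one for blenders \cite{BD96}. Cross-forms and Lemma~\ref{lem:shil} are due to Shilnikov \cite{Sh}, and the reduction to one scalar equation is in the spirit of Lin's method \cite{Lin}.

\medskip
Section~\ref{sec:setting} contains the definitions and Theorem~\ref{thm:main}, and derives Theorems~\ref{thm:A} and~\ref{thm:B} from it. In Section~\ref{sec:return} we find the limit of the first-return maps. We study the limit maps in Section~\ref{sec:interval} and return to the original system in Section~\ref{sec:robust}.

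\section{Robust heterodimensional dynamics in one-parameter families}\label{sec:setting}

Let $f$ have a cycle $\Gamma$ of coindex 1. Let $f_\eps$ be a finite-parameter family with $f_0=f$, of class $C^2$ jointly in the variables and the parameters.

\subsection{Local maps}

Choose points $O_j\in L_j$, $j=1,2$. Let $U_j$ be a small neighborhood of $O_j$ or, for a flow, a small cross-section through $O_j$. Let $F_j$ be the return map to $U_j$ along $L_j$. Denote by $d_1$ the number of multipliers of $O_1$ outside the unit circle.

We assume that the stable multipliers of $O_1$ of largest modulus consist of one simple real multiplier $\lambda$ or one simple non-real pair $\lambda,\bar\lambda$. We make the same assumption on the unstable multipliers of $O_2$ of smallest modulus, and denote one of them by $\gamma$. The numbers $\lambda,\gamma$ are the \emph{central multipliers}. One speaks of the \emph{saddle}, \emph{saddle-focus} or \emph{double-focus} case when both, one or none of them are real. Put
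\[
\theta=-\ln|\lambda|/\ln|\gamma|.
\]

\begin{lem}[{\cite[Lemmas 5--7]{GST}}]\label{lem:local}
There are $C^2$ coordinates $(\xi,y)$ in $U_1$ and $(v,\zeta)$ in $U_2$, which depend continuously on $\eps$ together with their derivatives, with the following properties. One has $y\in\R^{d_1}$, $\zeta\in\R^{d_1+1}$ and
\[
W^s_{loc}(O_1)=\{y=0\},\quad W^u_{loc}(O_1)=\{\xi=0\},\quad
W^s_{loc}(O_2)=\{\zeta=0\},\quad W^u_{loc}(O_2)=\{v=0\}.
\]
Further, $\xi=(x,z)$ and $\zeta=(u,w)$, where $x$ is a real or a complex variable according as $\lambda$ is real or not, and likewise for $u$ and $\gamma$. For orbit segments in $U_1$ and $U_2$, the relations $F_1^k(\xi,y)=(\tilde\xi,\tilde y)$ and $F_2^m(v,\zeta)=(\tilde v,\tilde\zeta)$ are equivalent to $(\tilde\xi,y)=P_k(\xi,\tilde y)$ and $(\zeta,\tilde v)=Q_m(\tilde\zeta,v)$, respectively. The maps $P_k,Q_m$ are defined on fixed neighborhoods of zero and have the form
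\begin{equation}\label{eq:local}
\begin{aligned}
\tilde\xi&=\big(\lambda(\eps)^kx,\,0\big)+o\big(|\lambda(\eps)|^k\big),& y&=o(1),\\
\zeta&=\big(\gamma(\eps)^{-m}\tilde u,\,0\big)+o\big(|\gamma(\eps)|^{-m}\big),\qquad&\tilde v&=o(1).
\end{aligned}
\end{equation}
The estimates hold in the $C^1$ norm as $k,m\to\infty$, uniformly for small $\eps$.
\end{lem}

\subsection{Transition maps and non-degeneracy conditions}

Choose points $M_1^-\in W^u_{loc}(O_1)$ and $M_2^+\in W^s_{loc}(O_2)$ on $\Gamma^0$, and points $M_2^-\in W^u_{loc}(O_2)$ and $M_1^+\in W^s_{loc}(O_1)$ on $\Gamma^1$. Following the orbits of the system gives local diffeomorphisms $F_{12}$ and $F_{21}$, with $F_{12}(M_1^-)=M_2^+$ and $F_{21}(M_2^-)=M_1^+$ at $\eps=0$. The cycle is \emph{non-degenerate} if its central multipliers are as above and the following conditions hold at $\eps=0$.

\begin{itemize}
\item[\bf C1.] The tangent spaces of $F_{12}(W^u_{loc}(O_1))$ and $W^s_{loc}(O_2)$ at $M_2^+$ span a hyperplane. This hyperplane contains neither the $u$-subspace nor the image of the $x$-subspace under $DF_{12}(M_1^-)$.

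\item[\bf C2.] The manifolds $F_{21}(W^u_{loc}(O_2))$ and $W^s_{loc}(O_1)$ are transverse at $M_1^+$, so they meet along a regular curve $M(t)$ with $M(0)=M_1^+$. Let $x(t)$ be the $x$-coordinate of $M(t)$, and let $u(t)$ be the $u$-coordinate of $F_{21}^{-1}(M(t))$. Then $x'(0)\neq0$ and $u'(0)\neq0$.

\item[\bf C3.] $x(0)\neq0$ and $u(0)\neq0$.

\item[\bf C4.] In the saddle case, $|x'/x|\neq|u'/u|$ at $t=0$. If $\lambda\notin\R$, then $x'(0)/x(0)\notin\R$. If $\gamma\notin\R$, then $u'(0)/u(0)\notin\R$.
\end{itemize}

\begin{rem}
These are the conditions of \cite[Sections 2.2, 2.3]{LT}, written in coordinates. Indeed, the strong-stable and strong-unstable leaves are $\{x=\mathrm{const},\,y=0\}$ and $\{u=\mathrm{const},\,v=0\}$. The extended manifolds are tangent to $\{z=0\}$ and $\{w=0\}$, and the invariant $\alpha$ of \cite{LT} equals $(x'/x)/(u'/u)$ at $t=0$. If $\lambda$ or $\gamma$ is real, the first sentence of C1 follows from the formulation in \cite{LT} by counting dimensions. In the double-focus case it is part of C1 as used in \cite[Section 6.4]{LT}.
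\end{rem}

\subsection{Unfoldings and the main result}

Let $\mu(\eps)$ be the distance between $F_{12}(W^u_{loc}(O_1))$ and $W^s_{loc}(O_2)$, with a sign which tells on which side the first manifold passes the second. The family $f_\eps$ is a \emph{generic unfolding} if $\mu$ is smooth and $d\mu(0)\neq0$. The cycle then persists on the hypersurface $\mathcal H_0=\{\mu=0\}$. A generic unfolding is \emph{proper} if the following functions are linearly independent, as germs at $\eps=0$ of functions on $\mathcal H_0$:
\begin{itemize}
\item $1$ and $\theta$, in the saddle case;\footnote{In \cite{LT} the stronger condition $d(\theta|_{\mathcal H_0})(0)\neq0$ is imposed.}
\item $1$, $\theta$ and the argument of the non-real central multiplier, in the saddle-focus case;
\item $1$, $\theta$, $\arg\lambda$ and $\theta\arg\gamma$, in the double-focus case.
\end{itemize}

\begin{thm}\label{thm:main}
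Let $f_\eps$, $\eps\in\R$, be a generic $C^2$ unfolding of a non-degenerate cycle. Suppose that at $\eps=0$ one of the following holds:
\begin{itemize}
\item $\lambda$ and $\gamma$ are real, and $\theta$ is irrational;
\item at least one of the numbers $\frac1\pi\arg\lambda$, $\frac1\pi\arg\gamma$ is irrational.
\end{itemize}
Then there is a sequence $\eps_\nu\to0$ such that $f_{\eps_\nu}$ has $C^1$-robust heterodimensional dynamics. The two basic sets involved are non-trivial and have the same indices as $L_1$ and $L_2$.
\end{thm}

For cycles of type I, and for non-real multipliers under stronger arithmetic assumptions, this follows from \cite[Theorems 2 and 7]{LT}. For cycles of type II the proof in \cite{LT} uses a second parameter even when $\theta$ is irrational.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider on $\mathcal H_0$ the function $\theta$ in the saddle case. In the other cases consider $\frac1\pi\arg\lambda$ if $\lambda\notin\R$, and $\frac1\pi\arg\gamma$ otherwise. This function is continuous, and it is not constant on any neighborhood of $0$. So it is irrational at points $\eps_*\in\mathcal H_0$ arbitrarily close to $0$. The cycle of $f_{\eps_*}$ is non-degenerate, because the conditions are open. Apply Theorem~\ref{thm:main} to a line through $\eps_*$ transverse to $\mathcal H_0$. The property obtained is $C^1$-open, so it holds on an open set of parameters.
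\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
This is the usual general position argument. Let $2\leq r\leq\infty$. A small perturbation near $O_1$ and $O_2$ brings the multipliers to the required form. Next, use perturbations supported near one point of $\Gamma^0$ and one point of $\Gamma^1$. They leave $F_1,F_2$ unchanged and produce any small change of the 1-jets of $F_{12}$ and $F_{21}$. In this way we restore the two connections, if they were broken, and achieve C1--C4, which fail only on a nowhere dense set of jets. Taking the splitting of $\Gamma^0$ and the central multipliers as parameters gives a proper unfolding, and Theorem~\ref{thm:B} applies.

Only finite-parameter families of perturbations were used. For $r=\omega$ they are replaced by analytic families by the standard approximation method of Broer and Tangerman \cite{BT} (see also \cite{GTS}), exactly as in \cite[Section 2.2]{LT}.

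For $r=1$, first make $\Gamma^1$ transverse and achieve the first sentence of C1. Take a short arc of systems along which $\mu$ changes sign, and approximate it in $C^1$ by an arc of smooth systems. By the intermediate value theorem, one of these has a cycle, and the case $r=2$ applies to it.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:main}. From now on $\lambda$, $\gamma$, $x(t)$ and $u(t)$ refer to $\eps=0$. Reversing time exchanges $(\lambda,x)$ with $(\gamma^{-1},u)$, and preserves the hypotheses and the conclusion. So we may assume that, on a small closed interval $I$ centered at $0$, the functions $x,x',u,u'$ do not vanish and one of the following holds:
\begin{itemize}
\item[\bf(S)] $\lambda,\gamma\in\R$, $\theta$ is irrational, and $|x'/x|<|u'/u|$ on $I$;
\item[\bf(F)] $\frac1\pi\arg\gamma$ is irrational, and $u'/u\notin\R$ at every point of $I$.
\end{itemize}

\section{First-return maps}\label{sec:return}

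\subsection{Coordinates}

Near $M_1^+$ put $s=v\circ F_{21}^{-1}$. By the transversality in C2, the map $(s,y)$ is a submersion to $\R^{d-1}$, and at $\eps=0$ its zero set is the curve $M(t)$. Extending $t$ off this curve, we obtain coordinates $(t,s,y)$ in a small neighborhood $V\subset U_1$ of $M_1^+$, for all small $\eps$. We take $I$ so small that $M(I)\subset V$. Denote by $\Xi(t,s,y)$ the $\xi$-coordinate of a point of $V$, and by $Z(t,s,y)$ the $\zeta$-coordinate of its preimage under $F_{21}$.

If $V$ and the domain of $F_{12}$ are small, an orbit meets each of them only once per round along the cycle. Therefore the maps
\[
T_{k,m}=F_{21}\circ F_2^m\circ F_{12}\circ F_1^k
\]
are restrictions of the first-return map of $V$ to pairwise disjoint sets.

Let $\Phi(\tilde\xi,\tilde y)$ be the $\zeta$-component of $F_{12}(\tilde\xi,\tilde y)$. By C1, the derivative $\partial\Phi/\partial\tilde y$ at $M_1^-$ is injective for $\eps=0$. Its image is the kernel of a linear form $c$ on $\R^{d_1+1}$. Let $\Pi$ be a linear projection onto this kernel. Solve the equation $\Pi\zeta=\Pi\Phi(\tilde\xi,\tilde y)$ for $\tilde y$, and let $H_\eps(\tilde\xi,\zeta)$ be the result of substituting the solution into $c(\Phi(\tilde\xi,\tilde y)-\zeta)$. The relation $F_{12}(\tilde\xi,\tilde y)=(v,\zeta)$ then takes the form
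\begin{equation}\label{eq:F12}
(\tilde y,v)=G_\eps(\tilde\xi,\zeta),\qquad H_\eps(\tilde\xi,\zeta)=0.
\end{equation}
The maps $G_\eps$ and $H_\eps$ are defined near zero. Like $\Xi$ and $Z$, they depend continuously on $\eps$ in the $C^1$ norm.

We have $DH_0(0,0)=(c\circ\partial\Phi/\partial\tilde\xi,\,-c)$. By C1, this form vanishes identically neither on the $x$-subspace nor on the $u$-subspace. Multiplying $x$ and $u$ by non-zero constants does not affect any of the above, so we may assume that
\begin{equation}\label{eq:DH}
DH_0(0,0)\big((x,0),(u,0)\big)=\re x-\re u.
\end{equation}
The number $H_\eps(0,0)$ is the gap between $F_{12}(W^u_{loc}(O_1))$ and $W^s_{loc}(O_2)$, measured along $\ker\Pi$. In particular, $\mu(\eps)=O(|H_\eps(0,0)|)$. Since the unfolding is generic,
\begin{equation}\label{eq:gap}
H_\eps(0,0)\ \text{changes sign at }\eps=0,\qquad\text{and}\qquad \eps=O(|H_\eps(0,0)|).
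\end{equation}

\subsection{The rescaling lemma}

The following observation needs no arithmetic assumption.

\begin{lem}\label{lem:rec}
Let $a,b\in\mathbb C$ and $0<|a|<1<|b|$. There are integers $k_\nu,m_\nu\to\infty$ such that $a^{k_\nu}/\rho_\nu\to1$ and $b^{-m_\nu}/\rho_\nu\to1$, where $\rho_\nu=|a|^{k_\nu}$.
\end{lem}

\begin{proof}
Let $\vartheta=-\ln|a|/\ln|b|$. By Dirichlet's approximation theorem, there are $k_\nu\to\infty$ such that $k_\nu\big(\vartheta,\frac{\arg a}{2\pi},\frac{\vartheta\arg b}{2\pi}\big)\to0$ modulo $\mathbb Z^3$. Take for $m_\nu$ the integer nearest to $k_\nu\vartheta$.
\end{proof}

Fix such $k_\nu,m_\nu,\rho_\nu$ for $(a,b)=(\lambda,\gamma)$. For integers $k,m\geq0$ put
\[
\varphi_k(t)=\re\big(\lambda^kx(t)\big),\qquad\psi_m(t)=\re\big(\gamma^{-m}u(t)\big),\qquad t\in I.
\]
We use the maximum norm throughout. Let $D^s$ and $D^u$ be the closed unit balls in the spaces of $s$ and $y$.

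\begin{lem}\label{lem:rescale}
Fix $\beta\in\R$ and finitely many pairs $(k,m)$. There are $\eps_\nu\to0$ and positive $\delta_\nu\to0$ with the following property. Divide the coordinates $s$ and $y$ by $\delta_\nu$, keeping their names. Then, for each of the pairs and all large $\nu$, the map $T_{k+k_\nu,m+m_\nu}$ of $f_{\eps_\nu}$ takes $(t,s,y)$ to $(\bar t,\bar s,\bar y)$ whenever
\begin{equation}\label{eq:rescaled}
\big(\beta+\varphi_k(t)-\psi_m(\bar t),\ \bar s,\ y\big)=R_\nu(t,\bar t,s,\bar y),
\end{equation}
where $R_\nu\to0$ in $C^1(I\times I\times D^s\times D^u)$.
\end{lem}

\begin{proof}
By \eqref{eq:gap}, there are $\eps_\nu=O(\rho_\nu)$ with $H_{\eps_\nu}(0,0)=\beta\rho_\nu$. Simple multipliers are $C^1$ functions of $\eps$, and $(k_\nu+m_\nu)\rho_\nu\to0$. Hence
\begin{equation}\label{eq:mult}
\lambda(\eps_\nu)^{k+k_\nu}/\rho_\nu\to\lambda^k,\qquad
\gamma(\eps_\nu)^{-m-m_\nu}/\rho_\nu\to\gamma^{-m}.
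\end{equation}
Set $\eps=\eps_\nu$, and work first in the unscaled coordinates. The map takes $(t,s,y)$ to $(\bar t,\bar s,\bar y)$ if \eqref{eq:F12} holds together with
\begin{equation}\label{eq:system}
(\tilde\xi,y)=P_{k+k_\nu}\big(\Xi(t,s,y),\tilde y\big),\qquad
(\zeta,\bar s)=Q_{m+m_\nu}\big(Z(\bar t,\bar s,\bar y),v\big).
\end{equation}
Substitute $(\tilde y,v)=G_\eps(\tilde\xi,\zeta)$ into \eqref{eq:system}. We get a fixed point problem for $(\tilde\xi,y,\zeta,\bar s)$ in a small ball about zero. Its parameters are $t,\bar t\in I$ and $(s,\bar y)$ in another small ball, and neither ball depends on $\nu$. By \eqref{eq:local}, the right-hand sides tend to zero in $C^1$. So for large $\nu$ there is a unique solution, and it tends to zero in $C^1$ as a function of $(t,\bar t,s,\bar y)$.

Let $x(t,s,y)$ and $u(t,s,y)$ be the $x$-component of $\Xi$ and the $u$-component of $Z$ at $\eps=0$. Then $x(t,0,0)=x(t)$ and $u(t,0,0)=u(t)$. Inserting the solution into \eqref{eq:system} and using \eqref{eq:local} and \eqref{eq:mult}, we find that
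\[
\tilde\xi/\rho_\nu\to\big(\lambda^kx(t,s,0),0\big),\qquad
\zeta/\rho_\nu\to\big(\gamma^{-m}u(\bar t,0,\bar y),0\big)\qquad\text{in }C^1.
\]
The only equation left is $H_{\eps_\nu}(\tilde\xi,\zeta)=0$. By \eqref{eq:DH},
\[
H_{\eps_\nu}(\tilde\xi,\zeta)/\rho_\nu\to\beta+\re\big(\lambda^kx(t,s,0)\big)-\re\big(\gamma^{-m}u(\bar t,0,\bar y)\big)\qquad\text{in }C^1.
\]
Finally, let $\delta_\nu\to0$ so slowly that $(\bar s,y)/\delta_\nu$ still tends to zero in $C^1$ for each of the pairs. The scaling replaces the arguments $s,\bar y$ by $\delta_\nu s,\delta_\nu\bar y$. The last limit then becomes $\beta+\varphi_k(t)-\psi_m(\bar t)$, which gives \eqref{eq:rescaled}.
\end{proof}

\subsection{Maps close to interval maps}

A \emph{branch} of the pair $(k,m)$ is a diffeomorphism $t\mapsto\bar t$ between subintervals of $I$ along which
\begin{equation}\label{eq:model}
\beta+\varphi_k(t)=\psi_m(\bar t),\qquad\varphi_k'(t)\neq0,\qquad\psi_m'(\bar t)\neq0.
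\end{equation}
Its derivative is $\varphi_k'(t)/\psi_m'(\bar t)$.

\begin{defi}[Closeness to an interval map]\label{defi:close}
Let $E\subset I$ be a closed interval and $g:E\to\inte I$ a $C^1$ map. A local diffeomorphism $T$ is \emph{$\eta$-close to $g$ on $E$} if $T(t,s,y)=(\bar t,\bar s,\bar y)$ whenever
\begin{equation}\label{eq:close}
(\bar t,\bar s,y)=(g(t),0,0)+R(t,s,\bar y),
\end{equation}
for some map $R$ on $E\times D^s\times D^u$ with $\|R\|_{C^1}<\eta$. We say that \emph{$T^{-1}$ is $\eta$-close to $g$ on $E$} if the same holds with \eqref{eq:close} replaced by
\[
(t,\bar s,y)=(g(\bar t),0,0)+R(\bar t,s,\bar y).
\]
In either case we restrict $T$ to the points given by the formula.
\end{defi}

\begin{lem}\label{lem:close}
\begin{itemize}
\item[\rm(a)] Let $g$ be a branch of $(k,m)$, and let $T^{(\nu)}$ be the maps of Lemma~\ref{lem:rescale}. If $g$ is defined on $E$ and $g(E)\subset\inte I$, then $T^{(\nu)}$ is $o(1)$-close to $g$ on $E$. The same holds for $(T^{(\nu)})^{-1}$ and $g^{-1}$.
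\item[\rm(b)] Let $T^{(\nu)}$ and $\tilde T^{(\nu)}$ be $o(1)$-close to $g$ on $E$ and to $\tilde g$ on $\tilde E$, where $g(E)\subset\inte\tilde E$. Then $\tilde T^{(\nu)}\circ T^{(\nu)}$ is $o(1)$-close to $\tilde g\circ g$ on $E$.
\item[\rm(c)] Both kinds of $\eta$-closeness survive $C^1$-small perturbations of $T$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Solve the first equation of \eqref{eq:rescaled} for $\bar t$, or for $t$, by the implicit function theorem. Substitute the result into the other two.

(b) Given the initial values $t,s$ and the final value $y_2$, the intermediate point $(t_1,s_1,y_1)$ must satisfy
\[
t_1=g(t)+R_t(t,s,y_1),\qquad s_1=R_s(t,s,y_1),\qquad y_1=\tilde R_y(t_1,s_1,y_2),
\]
where the subscripts of $R$ and $\tilde R$ denote components. By the contraction principle there is a unique solution, and it tends to $(g(t),0,0)$ in $C^1$. Substitute it into the three remaining equations.

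(c) Formula \eqref{eq:close} describes a compact piece of the graph of $T$. The projection to $(t,s,\bar y)$ is a diffeomorphism on a neighborhood of this piece in the graph. This remains true after a $C^1$-small perturbation, and the inverse of the projection changes little in $C^1$. The argument for $T^{-1}$ is the same.
\end{proof}

\section{Three interval maps}\label{sec:interval}

This section concerns only equation \eqref{eq:model}. By a contraction of a closed interval we mean a $C^1$ map of the interval into its interior with $0<|g'|<1$.

\begin{prop}\label{prop:1d}
If $I$ is small enough, there exist a value of $\beta$, branches $A,B,\tilde B$ of three different pairs, closed intervals $J\subset\hat J\subset\inte I$, and integers $p,q,l\geq1$, $N\geq2$ such that:
\begin{itemize}
\item[\rm(i)] $B^{-1}$ and $\tilde B^{-1}$ are contractions of $I$;
\item[\rm(ii)] the maps $g_n=A\circ(A^p\circ B^q)^n$, $n=1,\dots,N$, are defined on a neighborhood of $\hat J$, are contractions of $\hat J$, and satisfy $J\subset\bigcup_n g_n(\inte J)$;
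\item[\rm(iii)] $B^{-l}(\tilde t)\in\inte J$, where $\tilde t$ is the fixed point of $\tilde B$.
\end{itemize}
\end{prop}

\subsection{A collision of fixed points}

Call an index $k$ of $\varphi$ \emph{admissible} if $\varphi_k'$ does not vanish on $I$. Call an index $m$ of $\psi$ \emph{admissible} if $\psi_m\psi_m'$ does not vanish on $I$. Since $x'(0)\neq0$, at least one of $\varphi_0'(0)$, $\varphi_1'(0)$ is non-zero. Also $\psi_m(0)\psi_m'(0)\neq0$ for some $m$: in case (S) for every $m$, and in case (F) because the angles $m\arg\gamma$ are dense. We shrink $I$, for the last time, so that admissible $k$ and $m$ exist. Since $\varphi_{k+k_\nu}/\rho_\nu\to\varphi_k$ and $\psi_{m+m_\nu}/\rho_\nu\to\psi_m$ in $C^1$, there are arbitrarily large admissible indices of both kinds. Note also that $\varphi_k,\psi_m\to0$ in $C^1$ as $k,m\to\infty$.

After the next lemma, the cases (S) and (F) need no longer be distinguished.

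\begin{lem}\label{lem:start}
There exist an admissible $k$, an integer $m\geq0$, a sign $\sigma=\pm1$ and a point $t_0\in\inte I$ such that
\[
\psi_m(t_0)=\sigma\varphi_k(t_0),\qquad|\varphi_k'(t_0)|<|\psi_m'(t_0)|.
\]
\end{lem}

\begin{proof}
In case (S), every $k$ is admissible. The function $|u/x|$ is not constant on $I$, because $u'/u\neq x'/x$. The numbers $|\lambda^k\gamma^m|$ are dense in $(0,\infty)$, so one of them equals $|u(t_0)/x(t_0)|$ for some $t_0\in\inte I$. This gives the equality. The inequality follows from $|x'/x|<|u'/u|$.

In case (F), $\arg u(t)$ is strictly monotone and the angles $m\arg\gamma$ are dense. So for some $m$ the number $\gamma^{-m}u(t)$ is purely imaginary at an interior point of $I$. This point is a zero of $\psi_m$, and it is simple because $u'/u\notin\R$. For a large admissible $k$, take $\sigma=1$ and let $t_0$ be the nearby zero of $\psi_m-\varphi_k$.
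\end{proof}

\begin{lem}\label{lem:collision}
There exist $\beta_0$ and three different pairs whose branches $A,B,\tilde B$ have the following properties for $\beta$ near $\beta_0$. The maps $B^{-1}$ and $\tilde B^{-1}$ are contractions of $I$, with different fixed points $t_B$ and $\tilde t$. The map $A$ has a fixed point $t_A$ with $0<|A'(t_A)|<1$. The function $t_A-t_B$ of $\beta$ has a simple zero at $\beta_0$.
\end{lem}

\begin{proof}
Take $k,m,\sigma,t_0$ from Lemma~\ref{lem:start}, so that $t_0$ is a simple zero of $\psi_m-\sigma\varphi_k$. Choose a large admissible $k'$ and put
\[
(k_A,k_B)=(k,k')\ \text{ if }\sigma=1,\qquad(k_A,k_B)=(k',k)\ \text{ if }\sigma=-1.
\]
In both cases $\psi_m-\varphi_{k_A}+\varphi_{k_B}$ is $C^1$-close to $\psi_m-\sigma\varphi_k$. So it has a simple zero $t_1\in\inte I$ near $t_0$, and $0<|\varphi_{k_A}'(t_1)|<|\psi_m'(t_1)|$.

With $k'$ fixed, choose a large admissible $m'$ and put
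\[
\chi_A=\psi_m-\varphi_{k_A},\qquad\chi_B=\psi_{m'}-\varphi_{k_B}.
\]
Then $\chi_A-\chi_B$ has a simple zero $t_*$, which tends to $t_1$ as $m'\to\infty$. Let $\beta_0=\chi_A(t_*)=\chi_B(t_*)$. As $\psi_{m'}(t_*)\neq0$, there is an admissible $m''>m'$ with $\psi_{m''}(t_*)\neq\psi_{m'}(t_*)$. The three pairs are $(k_A,m)$, $(k_B,m')$ and $(k_B,m'')$.

At $\beta=\beta_0$, the first pair has a branch $A$, defined near $t_*$, with $A(t_*)=t_*$ and $0<|A'(t_*)|<1$. For the other two pairs, solving \eqref{eq:model} for $t$ gives
\[
t=\varphi_{k_B}^{-1}\big(\varphi_{k_B}(t_*)+\psi_n(\bar t)-\psi_{m'}(t_*)\big),\qquad n=m',\,m''.
\]
If $m'$ is large, these maps are defined on all of $I$ and are $C^1$-close to the constant $t_1$. Their derivatives do not vanish, by admissibility. They are the contractions $B^{-1}$ and $\tilde B^{-1}$. The first fixes $t_*$ and the second does not.

The contraction properties and the inequality $t_B\neq\tilde t$ persist for $\beta$ near $\beta_0$. The fixed points $t_A$ and $t_B$ are given by $\chi_A(t_A)=\beta=\chi_B(t_B)$. The numbers $\chi_A'(t_*)$ and $\chi_B'(t_*)$ are non-zero, since $A'(t_*)\neq1$ and $B'(t_*)\neq1$. They are different, since $t_*$ is a simple zero of $\chi_A-\chi_B$. Hence the derivative of $t_A-t_B$ at $\beta_0$ equals $1/\chi_A'(t_*)-1/\chi_B'(t_*)\neq0$.
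\end{proof}

\subsection{The covering property. Proof of Proposition \ref{prop:1d}}

Take the branches of Lemma~\ref{lem:collision}. Property (i) holds for all $\beta$ near $\beta_0$. Let $a$ and $b$ be the derivatives of $A$ and $B$ at their common fixed point for $\beta=\beta_0$, so that $0<|a|<1<|b|$.

First consider the affine maps $X\mapsto a(X+n)$. Let $J=[X_0-1,X_0+1]$, where $X_0$ has the sign of $a$ and $|X_0|\geq2$ is so large that $a^{-1}J$ lies strictly to the right of $J$. Since $J$ has length 2, for every $X\in J$ there is $n\geq1$ with $X/a-n\in\inte J$. These $n$ are bounded by some $N\geq2$. Thus the images of $\inte J$ under the maps with $n=1,\dots,N$ cover $J$. These $N$ maps are also contractions of a sufficiently long interval $\hat J\supset J$ centered at zero. Both properties survive $C^1$-small perturbations of the maps.

For $\beta\neq\beta_0$ near $\beta_0$, introduce the coordinate
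\[
X=\frac{t-t_A}{t_A-t_B},
\]
and regard $J$ and $\hat J$ as intervals in this coordinate. The map $A$ fixes $X=0$ and $B$ fixes $X=-1$. As $\beta\to\beta_0$, every bounded interval of $X$ shrinks to $t_*$. So, in $C^1$ on bounded intervals, $A$ and $B$ converge to
\[
A_0(X)=aX,\qquad B_0(X)=b(X+1)-1.
\]
We have
\[
A_0^p\circ B_0^q(X)=a^pb^q(X+1)-a^p.
\]
By Lemma~\ref{lem:rec}, we can make $a^pb^q$ arbitrarily close to $1$ and $a^p$ arbitrarily close to $0$ at the same time. Fix $p,q$ for which the maps $A_0\circ(A_0^p\circ B_0^q)^n$, $n\leq N$, are so close to $a(X+n)$ that they have the two properties above. Then (ii) holds whenever $0<|\beta-\beta_0|\leq\delta$, for some small $\delta>0$.

It remains to choose $\beta$. The point $B^{-l}(\tilde t)$ has the coordinate $X_0$ when $\beta\neq\beta_0$ and
\begin{equation}\label{eq:ivt}
B^{-l}(\tilde t)-t_B=(X_0+1)(t_A-t_B).
\end{equation}
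Both sides are continuous functions of $\beta\in[\beta_0-\delta,\beta_0+\delta]$. The right-hand side has opposite signs at the endpoints. The left-hand side tends to zero uniformly as $l\to\infty$. So \eqref{eq:ivt} has a solution $\beta$ for large $l$. The left-hand side never vanishes, because $B^{-1}$ is injective and $\tilde t\neq t_B$. Hence $\beta\neq\beta_0$, and (i)--(iii) hold for this $\beta$. \qed

\section{Robust connections. Proof of Theorem \ref{thm:main}}\label{sec:robust}

\subsection{Hyperbolic sets}

We recall the classical construction of a horseshoe from maps in cross-form \cite{Sh}.

\begin{lem}\label{lem:shil}
Let $\mathcal X,\mathcal Y$ be products of closed intervals. Let finitely many local diffeomorphisms $S_n:(X,Y)\mapsto(\bar X,\bar Y)$ be given by $(\bar X,Y)=S_n^\times(X,\bar Y)$, where $S_n^\times$ maps $\mathcal X\times\mathcal Y$ into its interior and $\|DS_n^\times\|\leq\kappa<1$. Then:
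\begin{itemize}
\item Every two-sided sequence of symbols $n$ is the itinerary of exactly one orbit in $\mathcal X\times\mathcal Y$, which depends continuously on the sequence. These orbits form a compact hyperbolic set $K$ of unstable dimension $\dim\mathcal Y$.
\item The points with a given forward itinerary form the graph of a 1-Lipschitz map $\mathcal X\to\mathcal Y$, contained in $W^s(K)$.
\item The points with a given backward itinerary form the graph of a 1-Lipschitz map $\mathcal Y\to\mathcal X$, contained in $W^u(K)$.
\end{itemize}
\end{lem}

\begin{proof}
The equations $(X_{i+1},Y_i)=S^\times_{n_i}(X_i,Y_{i+1})$ form a fixed point problem for a $\kappa$-contraction in the space of sequences. This is so for $i\in\mathbb Z$, for $i\geq0$ with $X_0$ given, and for $i<0$ with $Y_0$ given. Existence and uniqueness follow. Tangent vectors along an orbit, and differences of two orbits following the same symbol, satisfy
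\[
\max(|\Delta X_{i+1}|,|\Delta Y_i|)\leq\kappa\max(|\Delta X_i|,|\Delta Y_{i+1}|).
\]
So the cone $|\Delta X|\leq|\Delta Y|$ is invariant and expanded by at least $\kappa^{-1}$ in forward time. The same holds for the cone $|\Delta Y|\leq|\Delta X|$ in backward time. This gives hyperbolicity. It also gives continuity: orbits whose itineraries agree for $|i|\leq j$ are $O(\kappa^j)$-close at $i=0$. Finally, the difference of two orbits with the same forward itinerary is bounded. It must therefore stay in the second cone, and so it decays exponentially. Backward itineraries are treated in the same way.
\end{proof}

\subsection{The two connections}

Fix the objects given by Proposition~\ref{prop:1d}. Suppose that $T_1,\dots,T_N,T_B,T_{\tilde B}$ are local diffeomorphisms such that
\begin{equation}\label{eq:hyp}
\begin{gathered}
T_n\ \text{is $\eta$-close to $g_n$ on $\hat J$},\qquad n=1,\dots,N,\\
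T_B^{-1}\ \text{and}\ T_{\tilde B}^{-1}\ \text{are $\eta$-close to $B^{-1}$ and $\tilde B^{-1}$ on $I$}.
\end{gathered}
\end{equation}
For small $\eta$, Lemma~\ref{lem:shil} applies twice. By (ii), the maps $T_1,\dots,T_N$ define a set $K_1$ of unstable dimension $d_1$, with $\mathcal X=\hat J\times D^s$ and $\mathcal Y=D^u$. By (i), the maps $T_B,T_{\tilde B}$ define a set $K_2$ of unstable dimension $d_1+1$, with $\mathcal X=D^s$ and $\mathcal Y=I\times D^u$.

\begin{prop}\label{prop:connect}
There is $\eta>0$, depending only on the objects of Proposition~\ref{prop:1d}, such that \eqref{eq:hyp} implies $W^u(K_2)\cap W^s(K_1)\neq\emptyset$ and $W^u(K_1)\cap W^s(K_2)\neq\emptyset$.
\end{prop}

\begin{proof}
The set $W^u(K_2)$ contains a graph $s=h^u(t,y)$ over $I\times D^u$, and $W^s(K_1)$ contains a graph $y=h^s(t,s)$ over $\hat J\times D^s$. Fix $t\in\hat J$. By Brouwer's theorem, the map $(s,y)\mapsto(h^u(t,y),h^s(t,s))$ has a fixed point. This gives the first intersection.

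For the second, call a \emph{disc} the graph $(t,y)=(h_t(s),h_y(s))$ of a 1-Lipschitz map $h:D^s\to J\times D^u$. We show that $W^s(K_2)$ contains a disc and that every disc meets $W^u(K_1)$.

Consider the points whose forward itinerary is $l$ times $T_B$, followed by $T_{\tilde B}$ forever. They form a 1-Lipschitz graph over $D^s$ in $W^s(K_2)$. Compare the $t$-coordinates along the orbit of such a point with the sequence
\[
B^{-l}(\tilde t),\ \dots,\ B^{-1}(\tilde t),\ \tilde t,\ \tilde t,\ \dots
\]
Let $e$ be the supremum of the differences, and let $\kappa<1$ be a Lipschitz constant of $B^{-1}$ and $\tilde B^{-1}$. By \eqref{eq:hyp}, $e\leq\kappa e+\eta$, so $e\leq\eta/(1-\kappa)$. By (iii), the graph is a disc if $\eta$ is small.

Next, we claim that every disc contains the image of a disc under some $T_n$. By (ii), we may take $\eta$ so small that the closed $2\eta$-neighborhood of each point of $J$ lies in one of the intervals $g_n(J)$. We also require $4\eta\leq|g_n'|$ on $\hat J$ for all $n$. Given a disc $h$, choose $n$ in this way for the point $h_t(0)$, and let $R$ be the remainder in \eqref{eq:close} for $T_n$. The image of the point $(t,s,R_y)$ lies in the disc if
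\begin{equation}\label{eq:disc}
t=g_n^{-1}\big(h_t(R_s)-R_t\big),\qquad\bar y=h_y(R_s),\qquad\text{where }R=R(t,s,\bar y).
\end{equation}
The argument of $g_n^{-1}$ is within $2\eta$ of $h_t(0)$. So the right-hand sides take values in $J\times D^u$, and they are $\frac12$-Lipschitz in $(t,s,\bar y)$. Hence \eqref{eq:disc} has a unique solution $(t,\bar y)\in J\times D^u$ for each $s\in D^s$, and the solution is 1-Lipschitz in $s$. Then $y=R_y(t,s,\bar y)$ is also 1-Lipschitz in $s$. This proves the claim.

Starting from any disc $\Delta_0$, we thus obtain discs $\Delta_i$ and symbols $n_i$ with $T_{n_i}(\Delta_i)\subset\Delta_{i-1}$ for $i\geq1$. The compact sets $T_{n_1}\circ\dots\circ T_{n_i}(\Delta_i)\subset\Delta_0$ are nested. A point of their intersection has an infinite backward itinerary, so it lies in $W^u(K_1)$ by Lemma~\ref{lem:shil}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

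Apply Lemma~\ref{lem:rescale} to the value of $\beta$ and the three pairs of Proposition~\ref{prop:1d}. Denote the three return maps of $f_{\eps_\nu}$ by $T_A,T_B,T_{\tilde B}$, and put
\[
T_n=T_A\circ(T_A^p\circ T_B^q)^n,\qquad n=1,\dots,N.
\]
By Lemma~\ref{lem:close}(a),(b), for all large $\nu$ condition \eqref{eq:hyp} holds with the $\eta$ of Proposition~\ref{prop:connect}. Fix such a $\nu$, and let $\Lambda_j$ be the union of the orbits of $f_{\eps_\nu}$ through $K_j$, $j=1,2$.

Only finitely many return maps are involved, so $\Lambda_j$ is compact and hyperbolic, with the same index as $L_j$. It is transitive, because the full shift is. It is non-trivial, because different constant itineraries give different periodic sequences of first returns to $V$.

Let us check local maximality. The set $\Lambda_1\cap V$ is the union of $K_1$ and the compact set $K_1'$ of intermediate returns within the compositions $T_n$. In the order of time, $T_n$ consists of $n$ blocks ``$q$ times $T_B$, then $p$ times $T_A$'', followed by one more $T_A$. So for every point of $K_1$, and for no point of $K_1'$, the last $p+1$ returns were all made by $T_A$. Hence $K_1$ and $K_1'$ are at a positive distance.

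Now take an orbit that stays sufficiently close to $\Lambda_1$. It passes near $K_1$, which lies in the interior of the box $\hat J\times D^s\times D^u$. From there it follows one of the $T_n$, both forward and backward, and arrives near $K_1$ rather than near $K_1'$. By induction it has a two-sided itinerary in the box. By the uniqueness in Lemma~\ref{lem:shil}, it lies in $\Lambda_1$. The same argument applies to $\Lambda_2$, where there are no intermediate returns. Thus $\Lambda_1$ and $\Lambda_2$ are basic sets.

By Lemma~\ref{lem:close}(c), condition \eqref{eq:hyp} holds, in the same coordinates, for the return maps of every system $C^1$-close to $f_{\eps_\nu}$. The orbit with a given itinerary is the fixed point of a uniform contraction. So it depends continuously on the system, uniformly in the itinerary. The sets obtained for the perturbed system are therefore the continuations of $\Lambda_1$ and $\Lambda_2$. By Proposition~\ref{prop:connect}, the unstable set of each meets the stable set of the other. Hence $f_{\eps_\nu}$ has $C^1$-robust heterodimensional dynamics. \qed

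\end{document}
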